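\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divi}{div}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}

\title[Boundedness of canonical models over $\mathbb Z$]{Boundedness of canonical models over the integers}
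\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that canonical models of smooth projective varieties in positive characteristic form a bounded family over $\bZ$, once their plurigenera are fixed and the Seshadri constant of the canonical divisor at some smooth point is bounded below. In particular, their Cartier index is bounded. For strongly $F$-regular canonical models, it is enough to fix the volume in place of the plurigenera. The results hold in every dimension and for every prime. They assume neither resolution of singularities nor the Minimal Model Program in positive characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli theory of varieties of general type rests on two properties of canonical models: they should persist under deformation, and those with given numerical invariants should fit in finitely many families. Both are tied to the Cartier index of the canonical divisor, since a multiple of this divisor has to serve as the polarisation.

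In characteristic 0, the first property is due to Kawamata \cite{Kaw99}, and the second is proven in two steps. By \cite{HM06,Tak06,Tsu06}, a fixed pluricanonical map is birational, so varieties of bounded volume are birationally bounded. One then passes from birational boundedness to boundedness. This means resolving the singularities of the family \cite{Hir64}, and applying invariance of plurigenera \cite{Siu98} and finite generation \cite{BCHM10}. See \cite{HMX18} for the extension to stable pairs.

In positive characteristic, boundedness is known for surfaces \cite{Eke88,HK19}, and Koll\'ar \cite{Kol85} treated smooth polarised 3-folds with given Hilbert polynomial. For recent work on 3-folds of Fano type in large characteristic, see \cite{Jia26}. Bernasconi, Brivio and Filipazzi \cite{BBF} proved that 3-dimensional canonical singularities deform when $p>5$, assuming log resolutions of 4-folds. They also showed that the Cartier index can jump in a family of canonical 4-folds in characteristic 2.

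This article carries out the passage from birational boundedness to boundedness in all dimensions and characteristics. The argument above is of no help here. We cannot appeal to a smooth model of the generic member of a birationally bounded family, nor to finite generation of its canonical ring. Moreover, invariance of plurigenera is false, even asymptotically \cite{Bri23,Kol23}.

Let $X$ be a smooth projective variety of general type whose canonical ring $R(X)$ is finitely generated, and let $Z=\Proj R(X)$. We write $\varepsilon(X)$ for the supremum of the Seshadri constants of $K_Z$ at the smooth points of $Z$. For instance, $\varepsilon(X)\geq 1/m$ as soon as $|mK_X|$ defines a generically finite map, separable or not.

\begin{theorem}\label{t-plurigenera}
Fix integers $n\geq2$ and $b\geq 1$, a real number $\varepsilon>0$ and a function $h\colon\bZ_{>0}\to\bZ$. Consider all smooth projective $n$-folds $X$ of general type with finitely generated canonical ring, over all algebraically closed fields of positive characteristic, such that
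\[
h^0(X,bmK_X)=h(m)\ \text{ for all } m\geq 1\qquad\text{and}\qquad \varepsilon(X)\geq\varepsilon .
\]
Then the rings $R(X)$ are bounded over $\bZ$ (Definition \ref{d-bounded}). In particular, there is an integer $N$ such that every $R(X)$ is generated in degrees at most $N$, and $NK_Z$ is a very ample Cartier divisor on every $Z=\Proj R(X)$.
\end{theorem}

The result is in the spirit of Matsusaka's theorem \cite{Mat72}, but no polarisation is given in advance: we do not assume that $bK_Z$ is Cartier. The hypotheses are also necessary, so we obtain a criterion. A collection of canonical rings of dimension $n+1$ is bounded if and only if it has finitely many Hilbert functions and $\varepsilon(X)$ is bounded away from $0$.

Under a condition on the singularities, the volume suffices.

\begin{theorem}\label{t-volume}
Fix $n\geq2$ and real numbers $v,\varepsilon>0$. Consider all smooth projective $n$-folds $X$ with finitely generated canonical ring, over all algebraically closed fields of positive characteristic, such that $\vol(K_X)=v$, $\varepsilon(X)\geq\varepsilon$, and $\Proj R(X)$ is strongly $F$-regular. Then the rings $R(X)$ are bounded over $\bZ$.
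\end{theorem}

When the Albanese morphism is generically finite and separable, the condition on $\varepsilon(X)$ holds automatically.

\begin{corollary}\label{c-albanese}
For varieties whose Albanese morphism is generically finite and separable onto its image, Theorems \ref{t-plurigenera} and \ref{t-volume} hold with no assumption on $\varepsilon(X)$.
\end{corollary}

The article \cite{BBF} derives several properties of 3-folds from the existence of a lift to characteristic 0. In the opposite direction, boundedness produces lifts.

\begin{corollary}\label{c-lift}
Fix $n\geq 2$ and $v,\varepsilon>0$. There is an integer $p_0$ with the following property. Let $X$ be a smooth projective $n$-fold with finitely generated canonical ring over an algebraically closed field $k$ of characteristic $p>p_0$. If $\vol(K_X)=v$ and $\varepsilon(X)\geq\varepsilon$, then the canonical model of $X$ has a flat projective lift to $W(k)$.
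\end{corollary}

\begin{remark}
We fall short of the full statement known in characteristic 0 in two ways. We do not prove that $\varepsilon(X)$ is bounded below in terms of $n$, which would be the analogue of \cite{HM06,Tak06,Tsu06}. We also do not remove strong $F$-regularity from Theorem \ref{t-volume} in small characteristic.
\end{remark}

The proofs use an algebraic characterisation of the canonical ring. A Wronskian of pluricanonical forms is again a pluricanonical form. We show that, among the algebras of rational pluricanonical forms that are closed under Wronskians and generate the function field, $R(X)$ has the smallest volume and contains every other one of that volume (Proposition \ref{p-minimal}). Closure under Wronskians survives specialisation, however singular the model is. We can therefore compare the generic member of a sequence with one special member, and transfer finite generation from the latter to the former.

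Wronskians built from Hasse derivatives are classical, see \cite{SV86}. Their iteration in Lemma \ref{l-iteration} is modelled on Siu's induction with a fixed ample twist \cite{Siu98}. The volume inequality in Proposition \ref{p-minimal} plays the role of the lower semi-continuity of plurigenera in characteristic 0 \cite{Tak07}. We also use Okounkov bodies \cite{LM09,KK12}, the method of Musta\c{t}\u{a} and Schwede for separating jets \cite{MS14}, and a version of the test element argument of Hochster and Huneke \cite{HH90}.

Section \ref{s-prelim} fixes notation and collects basic facts on pluricanonical forms. Section \ref{s-algebras} studies algebras closed under Wronskians. In Section \ref{s-bounded}, we construct the generic member of a sequence of varieties and prove the results above.

\section{Preliminaries}\label{s-prelim}

\subsection{Notation}

\begin{enumerate}
\item Varieties are integral and defined over algebraically closed fields. Throughout, $n\geq2$.
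\item Let $F$ be the function field of an $n$-dimensional variety over $k$. We set $\omega_F=\bigwedge^n\Omega_{F/k}$ and $\cP(F)=\bigoplus_{m\geq0}\omega_F^{\otimes m}$. If $x=(x_1,\dots,x_n)$ is a separating transcendence basis, we write $dx=dx_1\wedge\dots\wedge dx_n$, so that $\cP(F)=F[dx]$.
\item If $X$ is a smooth projective model of $F$, we regard $R(X)=\bigoplus_{m\geq 0}H^0(X,mK_X)$ as a subalgebra of $\cP(F)$. It does not depend on the choice of $X$, and it is integrally closed in $\cP(F)$.
\item A \emph{subalgebra} of $\cP(F)$ is a graded $k$-subalgebra $S$ with $S_0=k$. If $S$ is finitely generated, we set $\vol(S)=\limsup_m n!\dim S_m/m^n$. In general, $\vol(S)$ is the supremum of the volumes of the finitely generated subalgebras of $S$.
\item If $V$ is a vector subspace of an algebra, $V^N$ is the span of the products of $N$ elements of $V$.
\item A normal variety of characteristic $p$ is \emph{strongly $F$-regular} if, for every affine open subset $\Spec A$ and every $0\neq a\in A$, there are $e>0$ and a $p^{-e}$-linear map $A\to A$ sending $a$ to $1$.
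\end{enumerate}

\subsection{Canonical models and boundedness}

Let $X$ be a smooth projective variety of general type with $R(X)$ finitely generated. Its \emph{canonical model} $Z=\Proj R(X)$ is a normal variety birational to $X$. The divisor $K_Z$ is $\bQ$-Cartier and ample, and $R(X)=\bigoplus_m H^0(Z,mK_Z)$; see \cite[Chapter 1]{Kol13}. Thus $\vol(K_X)=K_Z^n$.

\begin{definition}\label{d-bounded}
A \emph{family of graded rings} is a pair $(B,\cR)$, where $B$ is a finitely generated $\bZ$-algebra and $\cR$ is a finitely generated flat graded $B$-algebra with $\cR_0=B$. Its \emph{members} are the graded algebras isomorphic to $\cR\otimes_Bk$ for a homomorphism from $B$ to an algebraically closed field $k$. A collection of graded algebras is \emph{bounded over $\bZ$} if it consists of members of one family or, equivalently, of finitely many families.
\end{definition}

Up to isomorphism, there are countably many families. Each has finitely many Hilbert functions, and a Veronese subalgebra $\bigoplus_m\cR_{Nm}$ generated by $\cR_N$. If $R(X)$ is a member, then $NK_Z$ is very ample and $\varepsilon(X)\geq1/N$.

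\subsection{Wronskians and the Cartier operator}

For $d\geq1$, set
\[
r=\binom{n+d}{n},\qquad c=\binom{n+d}{n+1}=\frac{rd}{n+1}.
\]
Let $x$ be a separating transcendence basis of $F$, and let $\partial^{[\alpha]}$ be the associated Hasse derivatives, so that $\partial^{[\alpha]}x^\beta=\binom{\beta}{\alpha}x^{\beta-\alpha}$. Fix an ordering of the $r$ multi-indices with $|\alpha|\leq d$. The \emph{Wronskian} of $f_1,\dots,f_r\in F$ is
\[
W_d(f_1,\dots,f_r)=\det\big(\partial^{[\alpha]}f_j\big)_{|\alpha|\leq d,\ 1\leq j\leq r}\ dx^{c}.
\]
This is the wedge product of the $d$-jets of the $f_j$ in the space of principal parts of order $d$. That space is filtered with graded pieces $\Sym^i\Omega_{F/k}$ for $0\leq i\leq d$, so its determinant is $\omega_F^{\otimes c}$. Hence $W_d$ does not depend on $x$.

Multiplication by the jet of $g\in F$ acts as the scalar $g$ on each graded piece. Therefore
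\begin{equation}\label{e-homogeneous}
W_d(gf_1,\dots,gf_r)=g^r\,W_d(f_1,\dots,f_r).
\end{equation}
Imposing \eqref{e-homogeneous} for $g\in\omega_F^{\otimes m}$ as well, we get a $k$-multilinear map
\[
W_d\colon(\omega_F^{\otimes m})^r\to\omega_F^{\otimes(rm+c)}.
\]
On a smooth model we may compute $W_d$ in local coordinates. It thus takes regular sections of a line bundle $L$ to regular sections of $L^{\otimes r}\otimes\omega^{\otimes c}$.

Now suppose that $k$ has characteristic $p>0$, and let $q=p^e$. The iterated Cartier operator on $\omega_F$ is
\begin{equation}\label{e-cartier}
C^e\Big(\sum_{0\leq\alpha_i<q}f_\alpha^q\,x^\alpha\,dx\Big)=f_{(q-1,\dots,q-1)}\,dx .
\end{equation}
For $a\in\bZ$, define
\[
\Phi^e\colon\omega_F^{\otimes(1+qa)}\to\omega_F^{\otimes(1+a)},\qquad
\Phi^e(\eta^q\theta)=\eta\, C^e(\theta)\quad(\eta\in\omega_F^{\otimes a},\ \theta\in\omega_F).
\]
On a smooth variety, $\Phi^e$ maps the sheaf of regular forms onto the sheaf of regular forms. On a normal affine variety $U$, duality for the Frobenius morphism shows that every $p^{-e}$-linear endomorphism of $\cO(U)$ has the form $f\mapsto\Phi^e(\theta f)$ with $\theta\in H^0(U,(1-q)K_U)$.

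\subsection{Pluricanonical systems}

The first lemma follows the method of \cite{MS14}.

\begin{lemma}\label{l-birational}
Let $X$ be a smooth projective $n$-fold of general type in characteristic $p>0$, with $R(X)$ finitely generated and $\varepsilon(X)\geq\varepsilon$. Then $|mK_X|$ is birational for $m\geq1+4(n+1)/\varepsilon$.
\end{lemma}

\begin{proof}
Let $Z$ be the canonical model. For a smooth point $z$, let $\mu_z$ be its blow-up, with exceptional divisor $E_z$. The divisor $\mu_z^*K_Z-\frac{\varepsilon}{2}E_z$ is ample for some $z$, hence for all $z$ in a dense open subset $Z^\circ$ of the smooth locus.

Let $\mu\colon Z'\to Z$ be the blow-up of two distinct points $z,z'\in Z^\circ$. Then $2\mu^*K_Z-\frac\varepsilon2(E_z+E_{z'})$ is ample, and so is the $\bQ$-Cartier Weil divisor
\[
L=(m-1)\mu^*K_Z-(n+1)(E_z+E_{z'}).
\]
Serre vanishing, applied to each residue class of $q$ modulo the Cartier index of $L$, gives $H^1(Z',\cO_{Z'}(\mu^*K_Z+qL))=0$ for $q=p^e\gg0$. Set $\mathfrak a=\fm_z\fm_{z'}$. It follows that a global section of $(1+q(m-1))K_Z$ can be prescribed modulo $\mathfrak a^{(n+1)q}$, and hence modulo the larger ideal $(\mathfrak a^2)^{[q]}$. Applying $\Phi^e$, we see that a global section of $mK_Z$ can be prescribed modulo $\mathfrak a^2$. Thus $|mK_Z|$ separates points and tangent vectors on $Z^\circ$.
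\end{proof}

\begin{lemma}\label{l-free}
Let $L$ be an ample $\bQ$-Cartier Weil divisor on a normal projective $n$-fold $Z$. Suppose that $|L|$ is birational onto an image of degree at least $L^n$. Then $L$ is Cartier and $|L|$ is base point free.
\end{lemma}

\begin{proof}
Let $\mu\colon Z'\to Z$ be the normalised graph of the map, and let $H$ be the pull-back of the hyperplane class. Both $\mu^*L$ and $H$ are nef, and their sum is ample. For $0\neq s\in H^0(Z,L)$ we have $\mu^*\divi(s)=H_s+D$, where the $H_s$ form a free subsystem of $|H|$ and $D$ is a fixed effective $\bQ$-divisor. Then
\[
0\geq L^n-H^n=\sum_{j=0}^{n-1}D\cdot(\mu^*L)^j\cdot H^{n-1-j}.
\]
Each term is non-negative, so all vanish. Hence $D\cdot(\mu^*L+H)^{n-1}=0$ and $D=0$. Now $\mu^*L\equiv H$ is ample, so $\mu$ is an isomorphism and $\divi(s)=H_s$.
\end{proof}

\section{Algebras closed under Wronskians}\label{s-algebras}

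\begin{definition}
A subalgebra $S\subset\cP(F)$ is a \emph{Wronskian algebra} if
\begin{enumerate}
\item every element of $F$ is a ratio of two elements of $S$ of the same degree; and
\item $W_d(s_1,\dots,s_r)\in S$ for all $d,m\geq1$ and all $s_1,\dots,s_r\in S_m$.
\end{enumerate}
In characteristic $p>0$, we say that $S$ is \emph{$\Phi$-stable} if $\Phi^e(S_{1+p^ea})\subset S$ for all $e\geq1$ and $a\geq0$.
\end{definition}

Let $S$ be a Wronskian algebra. Taking a common denominator, for every finite-dimensional $V\subset F$ we find $0\neq u\in S$, homogeneous of positive degree, with $uV\subset S$. If $V$ contains a separating transcendence basis $x$, then
\begin{equation}\label{e-jacobian}
u^{n+1}dx=\pm W_1(u,ux_1,\dots,ux_n)\in S.
\end{equation}
Thus every rational pluricanonical form is a ratio of homogeneous elements of $S$.

\subsection{Minimality of the canonical ring}

In this subsection and the next, $Y$ is a smooth projective model of $F$. We fix an effective very ample divisor $A$ on $Y$, and set $V=H^0(Y,\cO_Y(A))\subset F$. Note that $1\in V$.

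\begin{lemma}\label{l-veryample}
For $d\geq 1$, the Wronskians $W_d(f_1,\dots,f_r)$ with $f_j\in V^{d+1}$ span a subspace of $H^0(Y,r(d+1)A+cK_Y)$ that defines a closed immersion.
\end{lemma}

\begin{proof}
Let $y\neq y'$ be closed points. Choose $v_0\in V$ which, as a section of $\cO_Y(A)$, vanishes at $y'$ and not at $y$. Choose $v_1,\dots,v_n\in V$ such that the $x_i=v_i/v_0$ are regular parameters at $y$. Let $w$ be the Wronskian of the elements $v_0^{d+1}x^\beta$ with $|\beta|\leq d$.

The matrix $(\partial^{[\alpha]}x^\beta)$ is unipotent, so $w=v_0^{r(d+1)}dx^c$ does not vanish at $y$. By \eqref{e-homogeneous}, $w$ is also $v_0^r$ times a Wronskian of elements of $V^d$, so it vanishes at $y'$.

Given $i$, choose $j\neq i$ and replace the entry $v_0^{d+1}x_j^d$ by $v_0^{d+1}x_j^dx_i\in V^{d+1}$. The operator $\partial_j^{[d]}$ kills every monomial of degree at most $d$ other than $x_j^d$. So the new Wronskian is $\partial_j^{[d]}(x_j^dx_i)\,w=x_iw$. These sections separate the tangent vectors at $y$.
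\end{proof}

\begin{lemma}\label{l-iteration}
Let $S\subset\cP(F)$ be a Wronskian algebra, and let $u\neq 0$ be homogeneous with $uV\subset S$. Let $0\neq\sigma\in H^0(Y,\ell K_Y)$ with $\ell\geq1$. For every $T>0$, there are integers $N\geq1$ and $j\geq TN$ such that $u^N\sigma^j\in S$.
\end{lemma}

\begin{proof}
Call a pair $(N,j)$ \emph{good} if $N\geq2$ and $u^N\sigma^jV^N\subset S$. The pair $(2,0)$ is good.

Let $(N,j)$ be good. Take $d=N-1$, and let $U\subset H^0(Y,rNA+cK_Y)$ be the space of Lemma \ref{l-veryample}. By \eqref{e-homogeneous}, we have $(u^N\sigma^j)^r\,U\subset S$. Since $U$ defines a closed immersion, every large multiple $M$ of $\ell$ satisfies
\[
U^M=H^0(Y,MrNA+McK_Y)\supset\sigma^{Mc/\ell}\,V^{MrN}.
\]
Hence the pair $(N',j')=(MrN,\ Mrj+Mc/\ell)$ is good, and
\[
\frac{j'}{N'}-\frac jN=\frac{c}{\ell rN}=\frac{N-1}{\ell(n+1)N}\geq\frac1{2\ell(n+1)}.
\]
Repeating this step, we make $j/N$ as large as we like. We conclude because $1\in V$.
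\end{proof}

\begin{proposition}\label{p-minimal}
Suppose that $Y$ is of general type, and let $S\subset\cP(F)$ be a Wronskian algebra. Then $\vol(S)\geq\vol(K_Y)$. If equality holds, then $S\subset R(Y)$.
\end{proposition}

\begin{proof}
We may assume that $\vol(S)$ is finite. Let $D$ be a prime divisor on $Y$. Choose a smooth closed point of $D$, and regular parameters $x_1,\dots,x_n$ there with $D=\{x_1=0\}$. Let $\nu\colon F^*\to\bZ^n$ be the lexicographic valuation, whose first component is the order along $D$. Extend it by $\nu(f\,dx^m)=\nu(f)$. A finite-dimensional subspace $U\subset\omega_F^{\otimes m}$ has $\dim U=\#\nu(U\setminus0)$.

For a subalgebra $Q$, set
\[
\Gamma(Q)=\{(m,\nu(s)) : 0\neq s\in Q_m\},\qquad
\Delta(Q)=\overline{\{\nu(s)/m : 0\neq s\in Q_m,\ m\geq1\}}\subset\bR^n.
\]
Then $\Gamma(Q)$ is a semigroup and $\Delta(Q)$ is convex. We denote Lebesgue measure by $|\cdot|$.

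The semigroup $\Gamma(S)$ generates the group $\bZ^{n+1}$, because every rational form is a ratio of elements of $S$. Let $\Gamma'\subset\Gamma(S)$ be a finitely generated subsemigroup that generates $\bZ^{n+1}$. By Khovanskii's theorem, $\Gamma'$ contains all lattice points in a translate of its cone; see \cite[Section 1]{KK12}. Hence the number of elements of $\Gamma'$ of degree $m$ is asymptotic to $m^n$ times the measure of the slice of this cone in degree one. Taking the supremum over $\Gamma'$ gives
\[
n!\,|\Delta(S)|\leq\vol(S).
\]
As $\Delta(S)$ is convex with non-empty interior and finite measure, it is compact.

In Lemma \ref{l-iteration}, the point of $\Delta(S)$ defined by $u^N\sigma^j$ tends to $\nu(\sigma)/\ell$ as $T\to\infty$. Therefore $\Delta(R(Y))\subset\Delta(S)$. Moreover, $h^0(Y,mK_Y)$ is at most the number of lattice points in $m\Delta(R(Y))$. Thus
\[
0<\vol(K_Y)\leq n!\,|\Delta(R(Y))|\leq n!\,|\Delta(S)|\leq\vol(S).
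\]
If the two ends agree, the two convex bodies coincide. Then $\Delta(S)\subset\bR_{\geq0}^n$, so no element of $S$ has a pole along $D$. Since $D$ was arbitrary, $S\subset R(Y)$.
\end{proof}

\subsection{The strongly $F$-regular case}

\begin{proposition}\label{p-Fregular}
Suppose that $k$ has characteristic $p>0$. Assume that $Y$ is of general type, that $R=R(Y)$ is finitely generated, and that $Z=\Proj R$ is strongly $F$-regular. If $S\subset R$ is a $\Phi$-stable Wronskian algebra, then $S_m=R_m$ for all $m\gg0$.
\end{proposition}

\begin{proof}
Choose $u\neq0$ with $uV\subset S$, and a separating transcendence basis $x_1,\dots,x_n\in V$. By \eqref{e-jacobian}, $w=u^{n+1}dx$ lies in $S$. We first show that $uwR\subset S$.

Let $0\neq\sigma\in R$ be homogeneous of positive degree, and set $f=u\sigma$. Lemma \ref{l-iteration} with $T=1$ gives $f^j\in S$ for some $j\geq1$. Choose a homogeneous $0\neq g\in S$ with $gf^i\in S$ for $0\leq i<j$. Then $gf^i\in S$ for all $i\geq0$. Replacing $g$ by a power, we may assume that $\deg u$ divides $\deg g$.

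The degree zero part of $S[1/u]$ is a subring of $F$ containing $k[x]$. It is algebraic over $k[x]$, so each of its non-zero ideals meets $k[x]\setminus0$. Hence $u^aG\in gS$ for some $a\geq0$ and some polynomial $0\neq G\in k[x]$.

Take $q=p^e>\max(a,\deg G)$. Let $\lambda x^\beta$ be a non-zero term of $G$, and set $\alpha=(q-1,\dots,q-1)-\beta$. As $|\alpha|\leq n(q-1)$, we have
\[
t:=u^{(n+1)q}\,G\,x^\alpha dx=(u^aG)\cdot(u^{|\alpha|}x^\alpha)\cdot w\cdot u^{(n+1)(q-1)-|\alpha|-a}\in gS .
\]
Thus $f^qt\in S$. By \eqref{e-cartier}, $C^e(Gx^\alpha dx)=\lambda^{1/q}dx$, and so $\lambda^{1/q}fw=\Phi^e(f^qt)\in S$. This proves that $uw\sigma\in S$.

Therefore the homogeneous ideal $\fc=\{s\in R: sR\subset S\}$ of $R$ is non-zero. If $s\in\fc$ has degree congruent to $1$ modulo $p^e$, then $\Phi^e(s)\in\fc$, because $\Phi^e(s)\sigma=\Phi^e(s\sigma^{p^e})$.

Let $0\neq\tau\in R$ be homogeneous of positive degree. The open subset $Z_\tau\subset Z$ is affine, and $R[1/\tau]=\bigoplus_{m\in\bZ}H^0(Z_\tau,mK_Z)$. Choose $0\neq s\in\fc$ of degree $l\deg\tau$ for some $l$. By strong $F$-regularity, there are $q=p^e$ and $\theta\in R[1/\tau]_{1-q}$ with $\Phi^e(\theta s/\tau^l)=1$. For $N\gg0$ we have $\tau^{qN-l}\theta\in R$, and then
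\[
\tau^N=\Phi^e(\tau^{qN-l}\theta s)\in\fc .
\]
As $R$ is finitely generated, it follows that $R_m\subset\fc\subset S$ for $m\gg0$.
\end{proof}

\subsection{Specialisation}

Let $K$ be an algebraically closed field, and let $\cO$ be a valuation ring of $K$ with maximal ideal $\fm$ and residue field $\kappa$. We allow mixed characteristic, and denote reduction by a bar. Let $G\in\cO[x_1,\dots,x_n,y]$ be monic of degree $\delta$ in $y$. Assume that $\overline G$ is irreducible and $\partial\overline G/\partial y\neq0$. By Gauss's lemma $G$ is irreducible over $K$, so we have function fields
\[
F=K(x)[y]/(G),\qquad \overline F=\kappa(x)[y]/(\overline G).
\]
Let $\cO_1$ be the localisation of $\cO[x]$ at $\fm\cO[x]$, and set $\cO_F=\cO_1[y]/(G)$. This ring is finite \'etale over $\cO_1$, and $\cO_F/\fm\cO_F=\overline F$. For a subalgebra $R\subset\cP(F)$, let $\overline R\subset\cP(\overline F)$ be the image of $R\cap\cO_F[dx]$.

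\begin{lemma}\label{l-reduction}
Let $R\subset\cP(F)$ be a subalgebra with finite-dimensional graded pieces. Then $\dim_\kappa\overline R_m=\dim_KR_m$ for all $m$, and $\vol(\overline R)\leq\vol(R)$. If $R$ is a Wronskian algebra, so is $\overline R$. If $K$ has characteristic $p>0$ and $R$ is $\Phi$-stable, so is $\overline R$.
\end{lemma}

\begin{proof}
Let $U\subset F$ be a finite-dimensional $K$-subspace. After multiplying by a unit of $\cO_1$, we may assume that $U$ lies in the span $K^M$ of finitely many monomials $x^\alpha y^j$ with $j<\delta$. This span meets $\cO_F$ in $\cO^M$. Choose a Pl\"ucker coordinate of $U$ of minimal valuation. The corresponding basis of $U$ in echelon form is an $\cO$-basis of $U\cap\cO^M$, and its reduction is linearly independent. This proves the equality of dimensions.

A finitely generated subalgebra of $\overline R$ lies in the reduction of the algebra generated by lifts of its generators. Hence $\vol(\overline R)\leq\vol(R)$.

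Suppose that $R$ is a Wronskian algebra. Write a given $f\in\cO_F$ as $s/s'$ with $s,s'\in R_m$. After scaling both by an element of $K^*$, we have $s'\in\cO_F[dx]$ and $\overline{s'}\neq0$. Then $s=fs'\in\cO_F[dx]$ and $\overline f=\overline s/\overline{s'}$. Since $\cO_F$ is formally \'etale over $\cO[x]$, the operators $\partial^{[\alpha]}$ preserve it and commute with reduction. So $\overline R$ is a Wronskian algebra.

In characteristic $p$, the ring $\cO$ is perfect. Hence the $x^\alpha$ with $0\leq\alpha_i<q$ form a basis of $\cO_F$ over its subring of $q$-th powers. By \eqref{e-cartier}, $\Phi^e$ preserves $\cO_F[dx]$ and commutes with reduction.
\end{proof}

\section{Boundedness of canonical rings}\label{s-bounded}

\subsection{The generic member of a sequence}\label{ss-generic}

Fix $m_0\geq1$ and $v>0$. Throughout this subsection, $(X_i)_{i\geq1}$ is a sequence of smooth projective $n$-folds, over algebraically closed fields $k_i$, such that $|m_0K_{X_i}|$ is birational, $\vol(K_{X_i})=v$, and $R(X_i)$ is finitely generated.

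The image of $|m_0K_{X_i}|$ has degree $\delta_i\leq m_0^nv$. A general linear projection maps it birationally onto a hypersurface in $\bP^{n+1}$, and a further one maps it finitely and separably onto $\bP^n$. We thus obtain a presentation
\[
k_i(X_i)=k_i(x_1,\dots,x_n)[y]/(G_i),
\]
where $G_i$ is irreducible of total degree $\delta_i$, monic of degree $\delta_i$ in $y$, and $\partial G_i/\partial y\neq0$. We also obtain a non-zero form $s_i$ such that $s_i,s_ix_1,\dots,s_ix_n,s_iy\in R(X_i)_{m_0}$.

A non-degenerate variety has degree greater than its codimension. Therefore
\begin{equation}\label{e-growth}
\dim R(X_i)_m\leq\dim R(X_i)_{mm_0}\leq(mm_0)^nv+n .
\end{equation}

Fix a non-principal ultrafilter $\cU$ on the indices. By \emph{almost all $i$} we mean all $i$ in some member of $\cU$. The ultraproduct $K=\prod_\cU k_i$ is an algebraically closed field. The $G_i$ define a polynomial $G\in K[x,y]$, which is irreducible, monic of some degree $\delta$ in $y$, and separable in $y$. Set
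\[
F=K(x)[y]/(G),\qquad R=\bigoplus_{m\geq0}\ \prod\nolimits_\cU R(X_i)_m,\qquad s=(s_i)\in R_{m_0}.
\]
By \eqref{e-growth}, for each $m$ we have $\dim_KR_m=\dim R(X_i)_m$ for almost all $i$.

Every finitely generated subring $B\subset K$ is finitely presented. So a choice of representatives of its generators defines, for almost all $i$, homomorphisms $\rho_i\colon B\to k_i$ whose ultraproduct is the inclusion of $B$.

\begin{lemma}\label{l-generic}
The algebra $R$ is a Wronskian algebra in $\cP(F)$. It is $\Phi$-stable if $K$ has positive characteristic.
\end{lemma}

\begin{proof}
Set $L^\cU=\prod_\cU k_i(x)$ and $F^\cU=\prod_\cU k_i(X_i)=L^\cU[y]/(G)$. Then $F\subset F^\cU$ and $R\subset F^\cU[dx]$. Let $f\,dx^m\in R_m$. We must show that $f\in F$.

As in \eqref{e-jacobian}, we have $s^{n+1}dx\in R$. Hence $f$ is a ratio of two elements of $R$ of the same degree, and so are $x_1,\dots,x_n$. If these $n+1$ elements were algebraically independent over $K$, then $\dim R_m$ would grow like $m^{n+1}$ along an arithmetic progression, against \eqref{e-growth}. So $f$ is algebraic over $K(x)$, and so are the traces $\Tr_{F^\cU/L^\cU}(fy^j)$.

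An element of $L^\cU$ that is algebraic over $K(x)$ lies in $K(x)$. Indeed, by the rational root theorem, its components have numerators and denominators of bounded degree for almost all $i$. The matrix $(\Tr(y^{j+l}))_{0\leq j,l<\delta}$ is invertible over $K(x)$. Therefore the coordinates of $f$ in the basis $1,y,\dots,y^{\delta-1}$ lie in $K(x)$, that is, $f\in F$.

The elements $x_1,\dots,x_n,y$ generate $F$ and are ratios of elements of $R_{m_0}$. Hasse derivatives extend uniquely to separable algebraic extensions, so the ultraproduct of the operators $\partial^{[\alpha]}$ restricts to $\partial^{[\alpha]}$ on $F$. In positive characteristic the same holds for $C^e$, by \eqref{e-cartier}. Each $R(X_i)$ is closed under $W_d$ and $\Phi^e$, hence so is $R$.
\end{proof}

\begin{lemma}\label{l-spread}
Let $Q\subset R$ be a finitely generated subalgebra containing $R_m$, where $m$ is a positive multiple of $m_0$. There is a family $(B,\cR)$ with $B\subset K$ and $\cR\otimes_BK=Q$ such that, for almost all $i$, the algebra $Q_i=\cR\otimes_{B,\rho_i}k_i$ embeds in $R(X_i)$ and has the same Hilbert function as $Q$. If $Q$ is normal, we may assume that the $Q_i$ are normal. In particular, $\vol(R)\leq v$.
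\end{lemma}

\begin{proof}
Choose homogeneous generators of $Q$ that include $s^{m/m_0}$ and the $s^{m/m_0}x_j$. A finite presentation of $Q$ on these generators is defined over a finitely generated subring $B\subset K$, and gives $\cR$. After localising $B$, we may assume that $\cR$ is flat with geometrically integral fibres, which are geometrically normal if $Q$ is normal \cite[9.7.7, 9.9.4]{EGA}. Thus $Q_i$ is a domain of dimension $n+1$, with the same Hilbert function as $Q$.

For almost all $i$, the components of the generators satisfy the relations, so they define a graded homomorphism $Q_i\to R(X_i)$. Its image contains the $n+1$ algebraically independent elements $s_i^{m/m_0}$ and $s_i^{m/m_0}x_j$. Hence it is injective, and $\vol(Q)\leq v$. Every finitely generated subalgebra of $R$ lies in such a $Q$.
\end{proof}

We now specialise $R$ to a single member of the sequence.

\begin{proposition}\label{p-special}
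We have $\vol(R)=v$. Moreover, there are an index $i_0$, an algebraically closed extension $\Omega$ of $k_{i_0}$, and a Wronskian algebra $S\subset R(Y)$, where $Y=X_{i_0}\otimes\Omega$, such that
\[
\dim_\Omega S_m=\dim_KR_m\quad\text{and}\quad \vol(\Omega[S_m])\leq\vol(K[R_m])\qquad\text{for all } m\geq1 .
\]
If $K$ has positive characteristic, then $S$ is $\Phi$-stable.
\end{proposition}

\begin{proof}
Let $B\subset K$ be generated by the coefficients of $G$. Choose $i_0$ such that $\rho_{i_0}\colon B\to k_{i_0}$ is defined and takes $G$ to $G_{i_0}$. Choose a valuation ring $\cO$ of $K$ that dominates the local ring of $B$ at $\mathfrak p=\ker\rho_{i_0}$, and let $\kappa$ be its residue field. Both $\kappa$ and $k_{i_0}$ are extensions of the residue field of $\mathfrak p$. Let $\Omega$ be a common algebraically closed extension.

In $\Omega[x,y]$ we have $\overline G=G_{i_0}$, so Lemma \ref{l-reduction} applies. Set $S=\overline R\otimes_\kappa\Omega$. It is a Wronskian algebra in $\cP(\Omega(Y))$ with the same Hilbert function as $R$, and it is $\Phi$-stable if $K$ has positive characteristic. The algebra $\kappa[\overline R_m]$ lies in the reduction of $K[R_m]$, which gives the stated inequality. Finally, Proposition \ref{p-minimal}, Lemma \ref{l-reduction} and Lemma \ref{l-spread} give
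\[
v=\vol(K_Y)\leq\vol(S)\leq\vol(R)\leq v .
\]
So equality holds, and $S\subset R(Y)$ by Proposition \ref{p-minimal}.
\end{proof}

The last step goes from the generic member back to the sequence.

\begin{proposition}\label{p-criterion}
Suppose that $\vol(K[R_m])\geq v$ for some positive multiple $m$ of $m_0$. Then there is a family of which $R(X_i)$ is a member for almost all $i$.
\end{proposition}

\begin{proof}
Let $Z_i$ be the canonical model of $X_i$. By Lemma \ref{l-spread}, we have $\vol(k_i[R(X_i)_m])\geq v$ for almost all $i$. In other words, the image of the birational system $|mK_{Z_i}|$ has degree at least $m^nv$. By Lemma \ref{l-free}, $mK_{Z_i}$ is Cartier and base point free. As it is ample, $R(X_i)$ is integral over $k_i[R(X_i)_m]$.

Let $Q$ be the integral closure of $K[R_m]$ in $F(dx)$, which is a finite extension of its fraction field. Then $Q$ is a finitely generated normal subalgebra of $\cP(F)$ with fraction field $F(dx)$. An integral equation for a homogeneous element of $Q$ holds for almost all of its components. Since $R(X_i)$ is integrally closed in $\cP(k_i(X_i))$, this shows that $Q\subset R$.

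Apply Lemma \ref{l-spread} to $Q$. For almost all $i$, we get a normal subalgebra $Q_i\subset R(X_i)$, and it contains $R(X_i)_m$ by comparing dimensions. Like $Q$, it has non-zero elements in two consecutive degrees, so it has the same fraction field as $R(X_i)$. As $R(X_i)$ is integral over $Q_i$, the two are equal.
\end{proof}

\begin{lemma}\label{l-charzero}
If $K$ has characteristic $0$, the hypothesis of Proposition \ref{p-criterion} holds.
\end{lemma}

\begin{proof}
By \cite{Hir64}, the field $F$ has a smooth projective model $X$. Spread out $X$ and its birational map to $\{G=0\}$ over a finitely generated subring of $K$. For almost all $i$, the fibre at $\rho_i$ is a smooth projective model of $k_i(X_i)$, so its canonical ring is $R(X_i)$. Generic base change, applied to one degree at a time, gives $R=R(X)$. This algebra is finitely generated by \cite{BCHM10}. Hence $\vol(K[R_m])=\vol(R)=v$ for sufficiently divisible $m$, by Proposition \ref{p-special}.
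\end{proof}

\subsection{Proofs of the main results}

Enumerate the families of graded rings, up to isomorphism, as $\mathcal F_1,\mathcal F_2,\dots$.

\begin{proof}[Proof of Theorems \ref{t-plurigenera} and \ref{t-volume}]
In both cases the varieties have the same volume $v$; in Theorem \ref{t-plurigenera} it is determined by $h$. By Lemma \ref{l-birational}, there is an $m_0$ such that $|m_0K_X|$ is birational for all of them.

Suppose that the canonical rings are not bounded. For each $i$, choose $X_i$ in the collection such that $R(X_i)$ is not a member of any of $\mathcal F_1,\dots,\mathcal F_i$. Then no family contains $R(X_i)$ for infinitely many $i$. We apply the construction of Subsection \ref{ss-generic} to this sequence. To reach a contradiction, it suffices to verify the hypothesis of Proposition \ref{p-criterion}.

By Lemma \ref{l-charzero}, we may assume that $K$ has positive characteristic. Let $S\subset R(Y)$ be as in Proposition \ref{p-special}. We claim that $S_m=R(Y)_m$ for all sufficiently divisible $m$.

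In the setting of Theorem \ref{t-plurigenera}, this follows from
\[
\dim S_{bl}=\dim R_{bl}=h(l)=\dim R(Y)_{bl}\qquad(l\geq1).
\]
In the setting of Theorem \ref{t-volume}, the variety $\Proj R(Y)$ is strongly $F$-regular, as this property is preserved by extensions of algebraically closed fields. The claim then follows from Proposition \ref{p-Fregular}.

Since $R(Y)$ is finitely generated, for sufficiently divisible $m$ we obtain
\[
\vol(K[R_m])\geq\vol(\Omega[R(Y)_m])=v,
\]
as required. The assertions about $N$ follow from the remarks after Definition \ref{d-bounded}.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{c-albanese}]
Let $X$ be a smooth projective variety of general type in positive characteristic whose Albanese morphism is generically finite and separable onto its image. By the main theorem of \cite{Zha14}, $|4K_X|$ is birational. Hence $\varepsilon(X)\geq1/4$.
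\end{proof}

\begin{proof}[Proof of Corollary \ref{c-lift}]
We first show that the canonical rings are bounded when the characteristic is large. If not, we can choose $X_i$ of characteristic greater than $i$, with $R(X_i)$ outside $\mathcal F_1,\dots,\mathcal F_i$. By Lemma \ref{l-birational}, the construction of Subsection \ref{ss-generic} applies, and now $K$ has characteristic $0$. Lemma \ref{l-charzero} and Proposition \ref{p-criterion} give a contradiction.

So all these rings, in sufficiently large characteristic, are members of one family $(B,\cR)$. By generic smoothness, $\Spec B$ is a finite union of locally closed subschemes, each of which is either smooth over $\bZ$ or lies over a single prime. If $p$ is large, the point $\Spec k\to\Spec B$ defining $R(X)$ lies in a smooth stratum, and therefore extends to $\Spec W(k)$. The required lift is $\Proj(\cR\otimes_BW(k))$.
\end{proof}

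\end{document}
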